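\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Uniqueness of positive and nodal radial solutions]
{Uniqueness of positive and nodal radial solutions of a semilinear equation in an annulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove uniqueness theorems for radial solutions of $\Delta u+f(u)=0$ with zero boundary values in an annulus or in the exterior of a ball. Let $F$ be the primitive of $f$. For positive solutions we replace the subcriticality condition $(F/f)'\ge\frac{n-2}{2n}$ by
$$\Bigl(\frac Ff\Bigr)'(s)\ge\min\Bigl\{\frac{F(s)}{sf(s)},\ \frac{n-2}{2n}\Bigr\},$$
which allows supercritical growth and whose constants are sharp. If $f$ is odd and $\frac{n-2}{2n}$ is raised to $\frac{n-2}{2(n-1)}$, there is at most one solution with each number of nodes. We show that this is false with $\frac{n-2}{2n}$. The results also hold in balls and in $\mathbb R^n$, where they prove a conjecture of Tang on bound states.
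\end{abstract}

\maketitle

\section{Introduction and main results}

We are concerned with radial solutions of the Dirichlet problem for $\Delta u+f(u)=0$ in $\{x\in\mathbb R^n: a<|x|<b\}$, where $n\ge2$ and $0<a<b\le\infty$. We include the ball and the whole space as the case $a=0$. The problem is thus
\begin{equation}\label{R}
\begin{cases}
u''+\dfrac{n-1}{r}u'+f(u)=0,\quad a<r<b,\\[1ex]
u(a)=0\ \text{ if }a>0,\qquad u'(0)=0\ \text{ if }a=0,\qquad u(b)=0,
\end{cases}
\end{equation}
where $u(\infty)$ stands for the limit. A \emph{$k$-node solution} is a solution that is positive just to the right of $a$ and changes sign exactly $k$ times. Positive solutions are $0$-node solutions.

Set
$$F(s)=\int_0^sf(t)\,dt,\qquad \Phi=\frac Ff,\qquad \sigma_0=\frac{n-2}{2n},\qquad \sigma_1=\frac{n-2}{2(n-1)}.$$
Our hypotheses are taken from the following list.
\begin{enumerate}
\item[$(f_1)$] $f$ is odd and continuous on $\mathbb R$, and is $C^1$ on $(B,\infty)$, with $B$ as in $(f_2)$.
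\item[$(f_2)$] $f>0$ on $(B,\infty)$ and $F(\beta)=0$. Here either $B=\beta=0$, or $0<B<\beta$, $f\le0$ on $[0,B]$ and $f<0$ on some interval $(0,\epsilon)$.
\item[$(f_3)$] $\Phi'(s)\ge\min\{\Phi(s)/s,\,\sigma_0\}$ for all $s>\beta$.
\item[$(f_3^*)$] $\Phi'(s)\ge\min\{\Phi(s)/s,\,\sigma_1\}$ for all $s>\beta$.
\item[$(f_4)$] $f(s)/s$ is nondecreasing on $(B,\infty)$, and is not constant on any interval $(B,B+\epsilon)$.
\end{enumerate}
Oddness is no restriction for positive solutions, and $(f_3^*)$ implies $(f_3)$. The last clause of $(f_4)$ is automatic when $B>0$.

For $f(s)=s^p-s$, uniqueness of the positive radial solution in an annulus is known for all $p>1$ through the work of Coffman \cite{coff2}, Yadava \cite{y}, Tang \cite{ta1} and Felmer, Mart\'{\i}nez and Tanaka \cite{fmt}; see also Shioji and Watanabe \cite{sw}. Kwong and Zhang \cite{kz} treated a Neumann condition on the inner sphere. For $f>0$, criteria involving bounds on $sf'(s)/f(s)$ are due to Ni and Nussbaum \cite{nn} and to Shioji, Tanaka and Watanabe \cite{stw}. Our starting point is the following result.

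\medskip
\noindent{\bf Theorem A (Cort\'azar, Garc\'{\i}a-Huidobro, Herreros and Tanaka \cite{cght}).} {\it
Let $a>0$. Assume $(f_1)$, $(f_2)$, $f\in C^1(0,\infty)$, $f'\in L^1(0,1)$ and
\begin{equation}\label{sub}
\Phi'(s)\ge\sigma_0\quad\text{for }s>\beta.
\end{equation}
If $b=\infty$, assume $B>0$. If $b<\infty$, assume $f(s)\le(s-B)f'(s)$ for $s>B$, with equality not holding identically near $B$. Then \eqref{R} has at most one positive solution.}
\medskip

Condition \eqref{sub} rules out supercritical growth. For $f(s)=s^p-s^q$ and $n\ge3$ it gives only part of the range $p\le(n+2)/(n-2)$. It cannot simply be dropped, as the next theorem shows.

\medskip
\noindent{\bf Theorem B (Ni and Nussbaum \cite[Theorem 1.10]{nn}).} {\it
Let $n\ge3$ and $f(s)=s^p+s^q$ with $1<q<(n+2)/(n-2)<p$. Then \eqref{R} has at least three positive solutions for some $0<a<b<\infty$.}
\medskip

The work on nodal solutions has centered on $\mathbb R^n$, where uniqueness for suitable classes of $f$ was conjectured by Berestycki and Lions \cite{bl}. Cort\'azar, Garc\'{\i}a-Huidobro and Yarur \cite{cgy2} proved it for $n\le4$ and $\Phi'\ge(n-2)/2$. Tang \cite{ta2} proved it for $f(s)=s^p-s$ and $n\ge3$. He conjectured it, for all $n\ge2$, for
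\begin{equation}\label{tang}
s^p-s^q,\qquad s(s-s_1)(s_2-s),\qquad -s-\lambda_1s^q+\lambda_0s^p,
\end{equation}
where $0<q<p$ in the first case, $0<s_1<s_2$ in the second, and $\lambda_i>0$ and $p\ne q$ are superlinear and subcritical in the third. (Formulas for $f$ always refer to $s\ge0$.) For the third family, Cheng and Wang \cite{chw} settled the case $q<p$, and Guo, Ji and Luo \cite{gjl} the case of small $\lambda_1$. Chen and Wang \cite{cw} treated the second family in certain ranges of $n$, $k$ and $s_1/s_2$. Logarithmic and sublinear equations are studied in \cite{lsz} and \cite{zz}.

We prove the following theorems.

\begin{thm}\label{T1}
Let $0\le a<b<\infty$, and let $f$ satisfy $(f_1)$, $(f_2)$ and $(f_4)$.
\begin{enumerate}
\item[(i)] If $(f_3)$ holds, then \eqref{R} has at most one positive solution.
\item[(ii)] If $(f_3^*)$ holds, then \eqref{R} has at most one $k$-node solution for every $k\ge0$.
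\end{enumerate}
If moreover $f\in C^1(\mathbb R)$, these solutions are nondegenerate in the class of radial functions.
\end{thm}

In unbounded domains $(f_4)$ is not needed.

\begin{thm}\label{T2}
Let $0\le a<b=\infty$, and let $f$ satisfy $(f_1)$ and $(f_2)$ with $B>0$. Then {\rm(i)} and {\rm(ii)} of Theorem \ref{T1} hold. If the hypotheses are assumed only for $|s|<\gamma$, where $\gamma>\beta$, the conclusions hold among solutions with $\max|u|<\gamma$.
\end{thm}

These two theorems contain Theorem A. Part (ii) also contains the result of \cite{cgy2} quoted above, and to our knowledge it is new in annuli even for $f(s)=s^p-s$. The next theorem shows three things: $(f_3)$ is sharp, it does not suffice for nodal solutions, and $(f_4)$ cannot be omitted.

\begin{thm}\label{T3}
\begin{enumerate}
\item[(i)] Let $n\ge3$ and $0<\epsilon<1$. There is $f$ satisfying $(f_1)$, $(f_2)$, $(f_4)$ and $\Phi'(s)\ge(1-\epsilon)\max\{\Phi(s)/s,\sigma_0\}$ for which \eqref{R} has three positive solutions in some annulus.
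\item[(ii)] Let $n\ge3$. There is $f\in C^1(\mathbb R)$ satisfying all the hypotheses of Theorem A for $b<\infty$, for which \eqref{R} has two $1$-node solutions in some annulus.
\item[(iii)] Let $f$ satisfy $(f_1)$--$(f_3)$ with $B>0$, and suppose $F(s)\to\infty$ and $f(s)/s\to0$ as $s\to\infty$. Then for every large $a$ there is $b<\infty$ for which \eqref{R} has two positive solutions.
\end{enumerate}
\end{thm}

Serrin and Tang \cite{st} proved that the ground state in $\mathbb R^n$ is unique when $sf'(s)/f(s)$ is nonincreasing on $(B,\infty)$. Their theorem extends to all radial domains and any number of nodes.

\begin{cor}\label{C1}
Let $f$ satisfy $(f_1)$ and $(f_2)$, and let $sf'(s)/f(s)$ be nonincreasing on $(B,\infty)$. Assume $B>0$ if $b=\infty$, and $(f_4)$ if $b<\infty$. Then \eqref{R} has at most one $k$-node solution for every $k\ge0$.
\end{cor}

\begin{cor}\label{C2}
Let $n\ge2$, $k\ge0$ and $f(s)=\lambda_0s^p-\sum_{i=1}^m\lambda_is^{q_i}$. Suppose that all coefficients $\lambda_i$ and all exponents are positive, that $q_i\neq p$, and that $q_1<p$.
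\begin{enumerate}
\item[(i)] If $0\le a<b=\infty$, then \eqref{R} has at most one $k$-node solution.
\item[(ii)] If $p\ge1$ and all $q_i<p$, the same is true for $0\le a<b<\infty$.
\item[(iii)] If $p<1$ and all $q_i<p$, there is an annulus with two positive solutions.
\end{enumerate}
\end{cor}

In particular, for $f(s)=s^p-s^q$ with $0<q<p$, uniqueness holds in the exterior of every ball, and it holds in every annulus if and only if $p\ge1$. Part (i) with $a=0$ proves Tang's conjecture for all three families in \eqref{tang}. As in \cite{cw}, the cubic is understood to be extended as an odd function.

\begin{cor}\label{C3}
Let $n\ge4$ and $f(s)=s^p+s^q$ with $1\le q<p\le n/(n-2)$. Then \eqref{R} has at most one $k$-node solution for every $k\ge0$ and $0\le a<b<\infty$.
\end{cor}

\noindent{\em Remark.} We do not know whether $\sigma_1$ is the best constant in $(f_3^*)$; Theorem \ref{T3}(ii) shows only that $\sigma_0$ will not do. For positive solutions with $f(s)=s^p+s^q$, our uniqueness range is that of \cite{cght}. We do not claim to contain the criteria of \cite{nn}, \cite{stw} and \cite{y} for $f>0$.

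\medskip

We follow the derivative of the solution with respect to the shooting parameter, as in Coffman \cite{coff1}, but we take it at a fixed value of $u$. Our main functional $I_t$ joins two known ones. For large $u$ it is the linearization of a functional of Erbe--Tang type \cite{et}, which is also the main tool of \cite{cght}. For small $u$ it is a multiple of a function used by Tang \cite{ta2} and by Cheng and Wang \cite{chw}. Where $F\le0$ we use $r\sqrt{2E}$ and $r^{n-1}\sqrt{2E}$, with $E$ the energy; these come from \cite{ps}, \cite{fls} and \cite{cgy1}. The new points are the choice of the parameter of $I_t$, the correction $K$ in Step four, and formula \eqref{split}. The last one carries the sign of $I_t$ from one nodal domain to the next with no further assumption on $f$ in $(0,\beta)$.

Section \ref{prel} sets up the shooting problem and the basic identities. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{S3}, \ref{S4} and \ref{S5}, and the corollaries in Section \ref{S6}.

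\section{Preliminaries}\label{prel}

We assume $(f_1)$ and $(f_2)$ throughout. Let $u=u(r,\alpha)$ solve the equation in \eqref{R} with
$$u(a)=0,\ u'(a)=\alpha>0\quad\text{if }a>0,\qquad u(0)=\alpha>\beta,\ u'(0)=0\quad\text{if }a=0.$$
The energy $E=\frac12(u')^2+F(u)$ satisfies $E(a)>0$ and $E'=-(n-1)(u')^2/r$. Let $R=R(\alpha)\le\infty$ be its first zero. If $B=0$, then $E'\ge-2(n-1)E/r$, so $R=\infty$.

At a point of $[a,R)$, either $|u|>\beta$, and $f$ is $C^1$ near $u$, or $u'\ne0$. Where $u'\ne0$ we may use $s=u$ as the independent variable. Then $r$ and $z=u'$ solve
\begin{equation}\label{level}
\frac{dr}{ds}=\frac1z,\qquad \frac{dz}{ds}=-\frac{n-1}r-\frac{f(s)}z,
\end{equation}
a system that is continuous in $s$ and smooth in $(r,z)$. Hence on $[a,R)$ the solution is unique, and $(u,u')$ is a $C^1$ function of $\alpha$. Its zeros there are simple, and its critical points are strict local maxima of $|u|$ with $|u|>\beta$.

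Let $N_k$ be the set of $\alpha$ for which $u$ has at least $k+1$ zeros in $(a,R)$, and let $b_k(\alpha)$ be the $(k+1)$-th zero. The set $N_k$ is open and $b_k$ is $C^1$. If $B>0$, let $G_k$ be the set of $\alpha$ for which $u$ has exactly $k$ zeros in $(a,R)$ and $(u,u')\to(0,0)$ as $r\to R$. If $B=0$, put $G_k=\emptyset$.

\begin{prop}\label{shoot}
\begin{enumerate}
\item[(i)] Let $B>0$ or $b<\infty$. Every $k$-node solution of \eqref{R} is given by some $u(\cdot,\alpha)$. Either $\alpha\in N_k$ and $b=b_k(\alpha)$, or $\alpha\in G_k$, $R(\alpha)\le b$ and the solution vanishes for $r\ge R(\alpha)$.
\item[(ii)] Let $B>0$ and $F(\infty)=\infty$. If $u(\cdot,\alpha)$ has exactly $k$ zeros in $(a,R)$ and $\alpha\in\overline{N_k}$, then $\alpha\in G_k$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) We have $E(b)\ge0$. Indeed, if $b=\infty$, then $(u')^2$ has a limit, which must be $0$. Hence $E\ge0$. If $E$ vanishes at a point, then $u'\equiv0$, and so $u\equiv0$, from that point on. The assertion follows.

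(ii) Suppose $R=\infty$. Then $u$ is bounded and eventually monotone. Its limit $u_\infty$ satisfies $f(u_\infty)=0$ and $F(u_\infty)\ge0$, so $u_\infty=0$ and $\alpha\in G_k$.

Suppose now $R<\infty$ and $\alpha\notin G_k$. Then $u(R)\ne0$, and either $u'(R)\ne0$ or $|u(R)|=\beta$. In both cases the solution continues uniquely past $R$ and depends continuously on $\alpha$, and $E$ becomes negative before $u$ has another zero. The same then holds for nearby $\alpha$, so $\alpha\notin\overline{N_k}$.
\end{proof}

If $\alpha\in N_k$ or $\alpha\in G_k$, the interval $(a,b_k)$ or $(a,R)$, respectively, splits into $k+1$ nodal domains. In each of them $|u|$ increases to a maximum $M>\beta$ at a point $c$, and then decreases to $0$. We write $r_\beta<c<\bar r_\beta$ for the points where $|u|=\beta$; they are the endpoints if $\beta=0$. If $a=0$, the first domain has $c=0$ and no increasing part. Since $f$ is odd, we may always take $u>0$ in the domain under discussion.

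Put $g(y)=(n-1)y-1/y$. This function is increasing for $y>0$, and $g(1)=n-2$.

\begin{prop}\label{slope}
Let $u(r_0)=t\ge\beta$. Suppose that $u$ decreases to $0$ on $[r_0,r_1)$, and that $E>F(t)$ there. Then $r_0|u'(r_0)|\ge(n-2)t$.
\end{prop}

\begin{proof}
Let $w=\sqrt{2(E-F(t))}$. Since $F(u)\le F(t)$, we have $|u'|\ge w$. Therefore
\begin{equation}\label{rw}
(rw)'=-|u'|\,g(|u'|/w)\le-(n-2)|u'|.
\end{equation}
Now integrate over $(r_0,r_1)$.
\end{proof}

Next, let $\sigma=\sigma_0$ if $(f_3)$ is assumed, and $\sigma=\sigma_1$ if $(f_3^*)$ is assumed. Define
\begin{gather*}
\nu(s)=\min\{\Phi(s)/s,\sigma\},\qquad s_*=\inf\{s>\beta:\nu(s)=\sigma\}\in[\beta,\infty],\\
H_t(s)=\max\{\Phi(s),\nu(t)s\}\qquad(\beta< s\le t).
\end{gather*}

\begin{prop}\label{H}
We have $\Phi(\beta+)=0$ and $\Phi'\ge\nu$, and $\nu$ is nondecreasing. Moreover $H_t(s)=\nu(t)s$ for $s\le s_*$, $H_t(s)=\Phi(s)$ for $s\ge s_*$, and $H_t(t)=\Phi(t)$. Consequently
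$$H_t'-\nu(t)\ge0,\qquad H_tf-F\ge0,$$
and the first expression vanishes for $s<s_*$, the second for $s>s_*$.
\end{prop}

\begin{proof}
The inequality $\Phi'\ge\nu$ is the hypothesis. Where $\Phi/s<\sigma$ it gives $(\Phi/s)'\ge0$, so $\nu$ is nondecreasing. The statements about $H_t$ follow from this. It is clear that $\Phi(\beta+)=0$ if $\beta>0$. If $\beta=0$, then $\Phi$ is positive and nondecreasing, and $\Phi(0+)>0$ would make $(\log F)'$ bounded near $0$, contrary to $F(0)=0$.
\end{proof}

We set $H_t(\beta)=\nu(t)\beta$, so that $H_t$ is continuous on $[\beta,t]$.

\begin{prop}\label{poh}
Assume $(f_3)$, and let $\alpha\in N_k\cup G_k$. Put $H^0(s)=\max\{\Phi(s),\sigma_0s\}$ and $\Pi=r^nE/n+H^0(u)r^{n-1}u'$. Then on $(c,\bar r_\beta]$, in each nodal domain,
\begin{equation}\label{P}
(u')^2+2F(u)+(n-2)\frac{uu'}r\ \ge\ \frac{2n\Pi}{r^n}\ \ge\ 0.
\end{equation}
\end{prop}

\begin{proof}
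The first inequality holds because $H^0(u)\ge\sigma_0u$ and $u'<0$. For the second, we compute
\begin{equation}\label{Pi'}
\Pi'=r^{n-1}\bigl[((H^0)'-\sigma_0)(u')^2-(H^0f-F)\bigr].
\end{equation}
By Proposition \ref{H} with $\sigma=\sigma_0$, the function $\Pi$ is nondecreasing while $u>s_*$ and nonincreasing afterwards. Now $\Pi(c)\ge0$. At $\bar r_\beta$ we have $2n\Pi=r^{n-1}|u'|\,(r|u'|-(n-2)\beta)$, which is nonnegative by Proposition \ref{slope}.
\end{proof}

Finally, let $v=\partial u/\partial\alpha$. The functions $v$ and $v'$ have no common zero. On an interval where $u'\ne0$, let $\delta$ denote the derivative with respect to $\alpha$ \emph{at fixed $s=u$}. We regard the resulting quantities as functions of $r$, and a prime on them means $d/dr$. Define
\begin{gather*}
\rho=\delta\log r=-\frac v{ru'},\qquad \eta=\delta\log|u'|,\\
\ell=\delta\log(r^{n-1}|u'|)=\eta+(n-1)\rho=\frac{v'}{u'}+\frac{f(u)v}{(u')^2}.
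\end{gather*}
If $a>0$, then $\rho(a)=0$ and $\eta(a)=1/\alpha$. Differentiating \eqref{level} in $\alpha$ gives
\begin{equation}\label{lin}
r\rho'=-(\rho+\eta),\qquad (r\rho)'=-\eta,\qquad \ell'=\frac{2f(u)}{u'}\,\eta.
\end{equation}
We also set
$$J=r^n(u')^2\eta,\qquad \mu=r^{n-1}u'\ell,\qquad D=u'\mu,\qquad Y=-r^n\rho.$$
The functions $D=r^{n-1}(u'v'+f(u)v)$ and $J=rD+(n-1)r^{n-1}u'v$ are continuous across the critical points of $u$. From \eqref{lin} we obtain
\begin{equation}\label{id}
\begin{gathered}
J'=D,\qquad Y'=r^{n-1}\bigl(\eta-(n-1)\rho\bigr),\\
\mu'=f(u)Y',\qquad (EY)'=\tfrac12D+F(u)Y'.
\end{gathered}
\end{equation}
Since $D>0$ when $\rho\ge0$ and $\eta>0$, the first identity has the following consequence:
\begin{equation}\label{keep}
\text{if $\eta>0$ initially, then $J$ increases and $\eta>0$ as long as $\rho\ge0$.}
\end{equation}

\section{Proof of Theorem \ref{T1}}\label{S3}

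In this section, either $(f_3)$ holds, $\sigma=\sigma_0$ and $k=0$, or $(f_3^*)$ holds, $\sigma=\sigma_1$ and $k\ge0$ is arbitrary. Condition $(f_4)$ is used only where it is mentioned. We fix $\alpha\in N_k\cup G_k$. The purpose of Steps one to five is to show that $\eta>0$.

For $t>\beta$, at points where $\beta\le u\le t$ and $u'\neq0$, we define
$$I_t=\bigl(\tfrac12-\nu\bigr)J-EY+H(u)\mu,\qquad\text{where }\nu=\nu(t),\ H=H_t.$$
By \eqref{id},
\begin{equation}\label{I'}
I_t'=(H'(u)-\nu)D+(Hf-F)(u)\,Y'.
\end{equation}
By Proposition \ref{H}, $I_t$ is therefore nondecreasing if $\ell\ge0$ where $u>s_*$ and $Y'\ge0$ where $u<s_*$. With $\theta=(\frac12-\nu)(u')^2+Hu'/r$, we have three expressions for $I_t$:
\begin{align}
r^{-n}I_t&=\theta\,\eta+\bigl[E+(n-1)Hu'/r\bigr]\rho\label{A}\\
&=\theta\,(\rho+\eta)+\bigl[\nu(u')^2+F+(n-2)Hu'/r\bigr]\rho\label{B}\\
&=\theta\,\ell+\bigl[(n-1)(\nu-\sigma_1)(u')^2+F\bigr]\rho.\label{C}
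\end{align}
In terms of $v$,
\begin{equation}\label{Iv}
I_t=\bigl(\tfrac12-\nu\bigr)J-\tfrac12r^{n-1}u'v+Hr^{n-1}v'+(Hf-F)Y.
\end{equation}

At points where $|u|=\beta$ we put, for $0\le\nu\le\sigma_1$,
$$I^\nu=(\tfrac12-\nu)J-EY+\nu u\mu.$$
This is unchanged when $(u,v)$ is replaced by $(-u,-v)$, and $I_t=I^{\nu(t)}$ where $u=\beta$.

Where $|u|\le\beta$ we use
\begin{gather*}
W=r\sqrt{2E},\qquad y=\frac{|u'|}{\sqrt{2E}}=\sqrt{1-F/E}\ge1,\\
h=W+(n-2)u\operatorname{sgn}u',\qquad \lambda=\delta\log\bigl(r^{n-1}\sqrt{2E}\bigr).
\end{gather*}
Since $\delta E=(u')^2\eta$, we have $\delta W=W(\rho+y^2\eta)$ and $\lambda=(n-1)\rho+y^2\eta$. At $|u|=\beta$ we have $y=1$. Comparing the coefficients of $\rho$ and $\eta$ there, we find, for $\nu=\kappa\sigma_1$ with $0\le\kappa\le1$,
\begin{equation}\label{split}
I^\nu=r^{n-1}|u'|\Bigl(\frac{1-\kappa}2\,\delta W+\frac{\kappa}{2(n-1)}\,h\lambda\Bigr).
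\end{equation}

\begin{prop}\label{s1}{\bf(Step one)}
Let $T\subset[a,R)$ be an interval with first point $r_0$, on which $|u|\le\beta$. Suppose $\eta(r_0)>0$ and $\delta W(r_0)\ge0$.
\begin{enumerate}
\item[(i)] On $T$, we have $\eta>0$, and $\delta W$ and $\lambda$ are strictly increasing.
\item[(ii)] Suppose $u$ goes from $\beta$ to $-\beta$ on $T=[r_0,r_1]$, where $r_0=r_1$ if $\beta=0$. Let $0\le\nu\le\sigma_1$. If $I^\nu(r_0)\ge0$ or $\rho(r_0)\ge0$, then $I^\nu(r_1)\ge0$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) We have $W'=-|u'|g(y)$ as in \eqref{rw}, and $\bigl(\log(r^{n-1}\sqrt{2E})\bigr)'=(n-1)F/(rE)$. Divide these equations by $u'$ to obtain derivatives in $s$, and apply $\delta$. This gives
$$(\delta W)'=|u'|g'(y)\frac{|F|(u')^2}{2yE^2}\,\eta,\qquad
\lambda'=\frac{(n-1)|F|}{rE}\Bigl(\frac{\delta W}W+(1+y^2)\eta\Bigr).$$
Thus $\delta W$ and $\lambda$ increase strictly as long as $\eta>0$. At a first zero of $\eta$ we would have $\delta W>0$, and hence $\rho>0$. This contradicts \eqref{keep}.

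(ii) We have $h'=|u'|(n-2-g(y))\le0$ and $h(r_1)=W(r_1)+(n-2)\beta>0$. So $h$ is positive and nonincreasing on $T$. By (i), the function
$$\frac{1-\kappa}2\,\frac{\delta W}h+\frac\kappa{2(n-1)}\,\lambda$$
is nondecreasing on $T$. By \eqref{split}, it has the sign of $I^\nu$ at $r_0$ and at $r_1$. It is positive at $r_0$ if $\rho(r_0)\ge0$.
\end{proof}

Steps two to four take place in a single nodal domain.

\begin{prop}\label{s2}{\bf(Step two)}
Let $c>0$. Suppose that $\eta>0$ and $I^{\nu(M)}\ge0$ at $r_\beta$. If $M>s_*$, suppose also that $\ell(r_\beta)\ge0$. Then $\eta>0$ on $[r_\beta,c)$, $v(c)>0$, and
\begin{equation}\label{top}
\bigl(\tfrac12-\nu(M)\bigr)J(c)+\Phi(M)c^{n-1}v'(c)\ge0.
\end{equation}
\end{prop}

\begin{proof}
If $\rho(r_\beta)\le0$, put $r_1=r_\beta$. Otherwise, by \eqref{keep}, $J$ increases while $\rho\ge0$. Since $(r\rho)'=-J/(r^n(u')^2)$ and $(u')^{-2}$ is not integrable at $c$, the function $\rho$ has a first zero $r_1<c$. At that point $\eta$, $\ell$ and $I_M$ are positive, the last by \eqref{A}.

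In either case, as long as $\eta>0$ to the right of $r_1$, we have $\rho<0$, $Y'>0$ and $\ell'>0$. Hence $I_M$ is nondecreasing by \eqref{I'}, and so $I_M\ge0$. At a first zero of $\eta$ in $(r_1,c)$, formula \eqref{A} would give $I_M<0$. Therefore $\eta>0$, $v>0$ and $I_M\ge0$ on $(r_1,c)$.

As $r\to c$, we have $(H_Mf-F)(u)=O(M-u)=O((c-r)^2)$ and $Y=O((c-r)^{-1})$. So \eqref{top} follows from \eqref{Iv}. If $v(c)$ were $0$, then $J(c)=0$ and $v'(c)<0$, contrary to \eqref{top}.
\end{proof}

Let $\tau$ be the first zero of $v$ in $(c,\bar r_\beta)$. If there is none, put $\tau=\bar r_\beta$.

\begin{prop}\label{s3}{\bf(Step three)}
Suppose that either $c=0$, or $v(c)>0$ and \eqref{top} holds. Then $\rho\ge0$ and $\eta>0$ on $(c,\tau]$. If $\tau<\bar r_\beta$, then $I_{u(\tau)}(\tau)\ge0$.
\end{prop}

\begin{proof}
If $c>0$, then $J(c)=c^nf(M)v(c)>0$. If $c=0$, then $v(0)=1$ and $J=r^n(f(\alpha)/n+o(1))$ as $r\to0$. In both cases $\rho>0$ on $(c,\tau)$. By \eqref{keep}, $J$, $\eta$ and $D$ are positive on $(c,\tau]$.

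We now let the parameter $t$ follow the solution, and consider
$$I_*(r)=I_{u(r)}(r)=\bigl(\tfrac12-\nu(u)\bigr)J-\tfrac12r^{n-1}u'v+\Phi(u)r^{n-1}v'.$$
This function is locally Lipschitz on $(c,\bar r_\beta)$, and $I_*(c+)\ge0$. By \eqref{id} and Proposition \ref{H},
$$I_*'=(\Phi'-\nu)(u)\,D-\nu'(u)u'J\ge0\quad\text{a.e. on }(c,\tau).\qedhere$$
\end{proof}

\begin{prop}\label{s4}{\bf(Step four)}
Suppose that $\tau<\bar r_\beta$, $\eta(\tau)>0$, and $I_t(\tau)\ge0$ for some $t\ge u(\tau)$. Then $\rho<0$, $\rho+\eta\ge0$ and $\eta>0$ on $(\tau,\bar r_\beta]$. If $\sigma=\sigma_1$, then also $I^{\nu(t)}(\bar r_\beta)\ge0$.
\end{prop}

\begin{proof}
Let $(\tau,r_2)$ be the largest subinterval of $(\tau,\bar r_\beta)$ starting at $\tau$ on which $\rho+\eta>0$. By \eqref{lin}, $\rho<0$ on $(\tau,r_2]$, and hence $\eta>0$ and $Y'>0$ there. We must show that $r_2=\bar r_\beta$.

\emph{Case 1: $\sigma=\sigma_1$, or $u(\tau)\le s_*$.} We claim that $\ell>0$ at all points of $[\tau,r_2]$ where $u>s_*$. Such points exist only if $\nu(t)=\sigma_1$. They form an initial interval, and $\ell(\tau)>0$. Up to a first zero of $\ell$ in this interval, $I_t$ would be nondecreasing. At that zero, \eqref{C} would give $I_t=r^nF\rho<0$, which is impossible. This proves the claim.

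It follows that $I_t$ is nondecreasing on $[\tau,r_2]$. Suppose $r_2<\bar r_\beta$. At $r_2$ we then have $\rho+\eta=0$ and $\ell=(n-2)\rho\le0$. Thus $u(r_2)\le s_*$ and $H=\nu u$ there. By \eqref{B} and \eqref{P}, at $r_2$,
$$r^{-n}I_t=\Bigl[\nu\Bigl((u')^2+2F+(n-2)\frac{uu'}r\Bigr)+(1-2\nu)F\Bigr]\rho<0,$$
a contradiction. Hence $r_2=\bar r_\beta$ and $I_t(\bar r_\beta)\ge0$.

\emph{Case 2: $\sigma=\sigma_0$ and $u(\tau)>s_*$.} Here $\nu(t)=\sigma_0$ and $H=H^0$. The function $\ell$ may change sign, so we correct $I_t$ and use
$$K=I_t-(n-2)\rho\,\Pi.$$
We have $K(\tau)\ge0$. By \eqref{I'}, \eqref{Pi'}, \eqref{lin} and \eqref{P}, on $(\tau,r_2)$,
$$K'=\Bigl[(H'-\sigma_0)r^{n-1}(u')^2+\frac{(n-2)\Pi}r\Bigr](\rho+\eta)+(Hf-F)r^{n-1}(\eta-\rho)\ge0.$$
If $r_2<\bar r_\beta$, then \eqref{B} gives $K=\frac2nr^nF\rho<0$ at $r_2$, again a contradiction.
\end{proof}

\begin{prop}\label{s5}{\bf(Step five)}
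Let $\alpha\in N_k\cup G_k$. Then $\eta>0$ at every point of $(a,b_k]$, respectively of $(a,R)$, where $u'\ne0$. At the critical points of $u$ in these intervals, $uv>0$. In the last nodal domain, $\delta W>0$ for $r>\bar r_\beta$.
\end{prop}

\begin{proof}
If $a=0$, Step three applies directly to the first nodal domain. If $a>0$, then $\eta$, $\delta W$ and $\lambda$ are positive at $a$. By Step one they are positive up to $r_\beta$. There $\ell=\lambda>0$ and $h>0$, so by \eqref{split} the hypotheses of Step two hold.

Consider now any nodal domain for which $c=0$ or the hypotheses of Step two hold. Steps two, three and four, the last with $t=u(\tau)$, show that $\eta>0$ up to $\bar r_\beta$ and that $\rho+\eta\ge0$ at $\bar r_\beta$. Thus Step one applies with $r_0=\bar r_\beta$. If this is the last domain, the proof is complete.

Otherwise $\sigma=\sigma_1$. Let $M'$ be the maximum of $|u|$ in the next domain. We claim that
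\begin{equation}\label{claim}
\rho(\bar r_\beta)\ge0\qquad\text{or}\qquad I^{\nu(M')}(\bar r_\beta)\ge0.
\end{equation}
The first alternative holds if $\tau=\bar r_\beta$. So let $\tau<\bar r_\beta$, and put $t=\max\{u(\tau),M'\}$.

We first check that $I_t(\tau)\ge0$. If $u(\tau)\ge M'$ or $u(\tau)\ge s_*$, then $I_t(\tau)=I_{u(\tau)}(\tau)$, and Step three applies. In the remaining case, $E\ge F(M')>F(u(\tau))$ up to the next critical point. So $r|u'|\ge(n-2)u$ at $\tau$ by Proposition \ref{slope}. Since $\nu=\nu(t)\le\sigma_1$ means that $(n-2)(\frac12-\nu)\ge\nu$, formula \eqref{A} gives
$$I_t=r^{n-1}|u'|\,\eta\,\bigl[(\tfrac12-\nu)r|u'|-\nu u\bigr]\ge0\quad\text{at }\tau.$$

Step four now yields $I^{\nu(t)}\ge0$ at $\bar r_\beta$. Also $I^0=\frac12r^n(u')^2(\rho+\eta)\ge0$ there. As $I^\nu$ is affine in $\nu$ and $0\le\nu(M')\le\nu(t)$, this proves \eqref{claim}.

By \eqref{claim} and Step one, $\eta>0$ and $I^{\nu(M')}\ge0$ at the point $r_\beta$ of the next domain. If $M'>s_*$, then $\nu(M')=\sigma_1$, and \eqref{C} gives $\ell\ge0$ at that point, because $F=0$ and $\theta>0$ there. So the hypotheses of Step two hold in the next domain, and we conclude by induction.
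\end{proof}

\begin{prop}\label{s6}{\bf(Step six)}
If $(f_4)$ holds, then $b_k'(\alpha)<0$ for all $\alpha\in N_k$.
\end{prop}

\begin{proof}
We have $b_k'=b_k\,\rho(b_k)$. Let $(r_-,r_+)$ be a nodal domain for which $r_-=0$ or $\rho(r_-)\le0$. By induction, it suffices to show that $\rho(r_+)<0$.

Suppose not. Since $(r\rho)'=-\eta<0$, we have $\rho<0$ on $(r_-,c)$ and $\rho>0$ on $(c,r_+)$. So $v>0$ on $(r_-,r_+)$. Define
$$Z=\begin{cases}r^{n-1}(u'v-uv')&\text{where }u\ge B,\\ (u')^2Y-u\mu&\text{where }u\le B.\end{cases}$$
The two expressions differ by $uf(u)Y$, so $Z$ is continuous. Moreover $Z(r_-)\ge0$ and $Z(r_+)\le0$.

Where $u<B$, \eqref{id} gives $Z'=|f(u)|(2u'Y+uY')$. This is nonnegative on the increasing part. Where $u>B$, we have $Z'=r^{n-1}(uf'(u)-f(u))v$. By $(f_4)$ this is nonnegative and not identically zero. Hence $Z>0$ at the point of the decreasing part where $u=B$. From there on,
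$$2u'Y+uY'=r^{n-1}u\,\bigl(3\eta+(n-1)\rho\bigr)-\frac{2Z}{|u'|}\ge-\frac{2Z}{|u'|}.$$
So $Z$ remains positive up to $r_+$, a contradiction.
\end{proof}

The next step adapts the separation argument of \cite{ps} and \cite{fls}.

\begin{prop}\label{s7}{\bf(Step seven)}
Let $\bar\alpha\in G_k$. Then there is $\epsilon>0$ such that $(\bar\alpha-\epsilon,\bar\alpha]\cap N_k=\emptyset$ and $(\bar\alpha,\bar\alpha+\epsilon)\subset N_k$. On the latter interval, $b_k$ is strictly decreasing and $b_k<R(\bar\alpha)$.
\end{prop}

\begin{proof}
We work in the last nodal domain, and first show that $\rho<0$ somewhere in $(\bar r_\beta,R)$. Otherwise $J\ge J_0>0$ there by \eqref{keep}, and $(r\rho)'\le-J_0/(r^n(u')^2)$. If $R<\infty$, then $|u'|\le C(R-r)$. If $R=\infty$, then $r^{n-1}|u'|$ is eventually nonincreasing, so $r^n(u')^2$ is bounded. In both cases $r\rho\to-\infty$, a contradiction.

By Step five, there is thus a level $s_0\in(0,\beta)$ at which $\rho<0$ and $\delta W>0$. For $\alpha$ near $\bar\alpha$, the solution descends through $s_0$ after exactly $k$ zeros. It does so at a radius that is strictly decreasing in $\alpha$, and with a value of $W>0$ that is strictly increasing in $\alpha$.

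Take two such parameters $\alpha'<\alpha''$ with $\alpha'\in N_k\cup G_k$. Label the corresponding quantities by $1$ and $2$, and regard them as functions of $s\le s_0$. At $s_0$ we have $r_2<r_1$ and $W_2>W_1$, and these two inequalities imply $E_2>E_1>0$. As long as $E_2>E_1$, we have $|u_2'|>|u_1'|$ and $y_2\le y_1$. Since
$$\frac{dr_i}{ds}=-\frac1{|u_i'|},\qquad \frac{dW_i}{ds}=g(y_i),$$
neither $r_1-r_2$ nor $W_2-W_1$ can decrease as $s$ decreases. So all these inequalities persist on $(0,s_0]$.

In particular, $r_2|u_2'|\ge W_2\ge(W_2-W_1)(s_0)>0$ on $(0,s_0]$. Hence $\log r_2$ is bounded, and $u_2$ reaches $0$ at a finite radius with nonzero slope. That is, $\alpha''\in N_k$ and $b_k(\alpha'')<r_1(0+)$. Since $r_1(0+)$ is $b_k(\alpha')$ or $R(\alpha')$, and $\bar\alpha\notin N_k$, all the assertions follow.
\end{proof}

\begin{prop}\label{final}{\bf(Final step)}
Suppose that $F(\infty)=\infty$, and that $B>0$ or $(f_4)$ holds. Then either $N_k=G_k=\emptyset$, or $N_k=(\alpha_k,\infty)$ and $G_k\subset\{\alpha_k\}$ for some $\alpha_k$.
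\end{prop}

\begin{proof}
We use induction on $k$, with $N_{-1}$ the whole parameter interval. Suppose that a component of $N_k$ has a finite right endpoint $\bar\alpha$. Since $N_k\subset N_{k-1}$, the induction hypothesis gives $\bar\alpha\in N_{k-1}\setminus N_k$. So $u(\cdot,\bar\alpha)$ has exactly $k$ zeros in $(a,R)$.

If $B>0$, then $\bar\alpha\in G_k$ by Proposition \ref{shoot}(ii), which contradicts Step seven. If $B=0$, then $R=\infty$, and by Step six $b_k(\alpha)$ stays bounded as $\alpha\uparrow\bar\alpha$. By continuous dependence, $u(\cdot,\bar\alpha)$ then has $k+1$ zeros, again a contradiction.

Thus $N_k$ is empty or a half-line. By Step seven, any point of $G_k$ is its left endpoint.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Condition $(f_4)$ implies $F(\infty)=\infty$. By the Final step and Step six, $b_k$ is injective on $N_k$, and $G_k$ has at most one point. If $\alpha_k\in G_k$, then $b_k<R(\alpha_k)$ on all of $N_k$, by Steps six and seven. So the two alternatives in Proposition \ref{shoot}(i) cannot both occur for the same $b$, and uniqueness follows.

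If $f\in C^1(\mathbb R)$, then $u'(b)\ne0$, so $\alpha\in N_k$ and $v(b)=-u'(b)b_k'(\alpha)\ne0$. Every radial solution of the linearized equation that satisfies the condition at $a$ is a multiple of $v$. Hence $u$ is nondegenerate.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S4}

Let $u_1$ and $u_2$ be $k$-node solutions, and let $\gamma=\infty$ if no $\gamma$ is specified. Choose $L\in(\beta,\gamma)$ with $|u_1|,|u_2|<L$. We change $f$ above $L$ so that $F(\infty)=\infty$; a similar device is used in \cite{cw}. For $s\ge L$ put
$$\tilde\Phi(s)=\Phi(L)+\Phi'(L)(s-L),\qquad \tilde F(s)=F(L)\exp\int_L^s\frac{dt}{\tilde\Phi(t)},\qquad \tilde f=\frac{\tilde F}{\tilde\Phi}.$$
Let $\tilde f=f$ on $[0,L]$, and extend $\tilde f$ as an odd function.

Since $\Phi'(L)\ge0$, the function $\tilde f$ satisfies $(f_1)$ and $(f_2)$, and $\tilde F(\infty)=\infty$. If $\Phi'(L)\ge\sigma$, then $\tilde\Phi'\ge\sigma$ for $s\ge L$. Otherwise $s\tilde\Phi'-\tilde\Phi=L\Phi'(L)-\Phi(L)\ge0$ for $s\ge L$. So $\tilde f$ satisfies whichever of $(f_3)$ and $(f_3^*)$ was assumed.

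Both $u_1$ and $u_2$ solve the problem for $\tilde f$. By Proposition \ref{shoot}(i) their parameters lie in $G_k$. By Proposition \ref{final} the parameters are equal, so $u_1=u_2$. \qed

\section{Proof of Theorem \ref{T3}}\label{S5}

\begin{proof}[Proof of {\rm(i)}]
Take $f$ as in Theorem B. Then $\Phi(s)/s\le1/(q+1)$ and $sf'/f\le p$, so
$$\Phi'=1-\frac{sf'}f\,\frac{\Phi}s\ge1-\frac p{q+1}.$$
As $p$ and $q$ tend to $(n+2)/(n-2)$, both $1/(q+1)$ and $1-p/(q+1)$ tend to $\sigma_0$.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
Let $p=(n+2)/(n-2)$, so that $\sigma_0=1/(p+1)$. Fix a smooth function $\psi$ with $\psi=0$ on $[0,1]$, $\psi'>0$ on $(1,2)$ and $\psi=1$ on $[2,\infty)$. For small $\epsilon\in(0,1)$, define an odd $f$ by
$$f(s)=s^p\ \text{ on }[0,1],\qquad \Phi(s)=\sigma_0\bigl(s+\epsilon\psi(s)\bigr)\ \text{ for }s>0.$$
Then $\Phi'\ge\sigma_0$, and $sf'/f=s(p-\epsilon\psi')/(s+\epsilon\psi)>1$. So the hypotheses of Theorem A hold with $B=0$. Also $f(s)=C(s+\epsilon)^p$ for $s\ge2$, with a constant $C>0$. Let $U_\xi$ be the solution with $U_\xi(0)=\xi$ and $U_\xi'(0)=0$. For $0<|\xi|\le1$ this is the explicit solution of the critical equation, which has no zero.

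\emph{Oscillation.} We claim that $u$ has infinitely many zeros if $u=U_\xi$ with $\xi>1$, or if $u=u(\cdot,\alpha)$ with $a>0$. The function $\Pi=r^nE/n+\Phi(u)r^{n-1}u'$ is nondecreasing by \eqref{Pi'}, and it is eventually positive. If $u$ had finitely many zeros, it would tend monotonically to $0$. For large $r=e^t$, the function $X=r^{(n-2)/2}u$ would then solve
$$\ddot X-\tfrac{(n-2)^2}4X+|X|^{p-1}X=0,\qquad \dot X^2-\tfrac{(n-2)^2}4X^2+\tfrac2{p+1}|X|^{p+1}=2n\Pi>0.$$
Such an orbit is periodic and changes sign, a contradiction. We write $\zeta(\xi)$ for the second zero of $U_\xi$.

\emph{Convergence.} For a solution $u$ on $[r_0,\infty)$, put $m=u+ru'/(n-2)$. Then
\begin{gather*}
m(r)=m(r_0)-\frac1{n-2}\int_{r_0}^rtf(u)\,dt,\\
u(r)=\Bigl(\frac{r_0}r\Bigr)^{n-2}u(r_0)+\frac{n-2}{r^{n-2}}\int_{r_0}^rt^{n-3}m\,dt.
\end{gather*}
Consider a family of solutions for which $r_0\to0$, $u(r_0)$ is bounded, and $m(r_0)\to\xi\ne0$. By these equations there is a fixed $r_*>0$ such that, eventually, $u$ is uniformly bounded and $|m-\xi|<|\xi|/2$ on $[r_0,r_*]$. Any limit solves the same equations with $r_0=0$. Hence $u\to U_\xi$ in $C^1_{\rm loc}(0,\infty)$, and $U_\xi$ has no zero in $[0,r_*]$. At a zero of $u$ in $[r_0,r_*]$, the derivative $u'$ has the sign of $\xi$. So $u$ has at most one zero in that interval.

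We apply this twice. First take $r_0=a\to0$ and $\alpha=(n-2)\xi/a$, with $\xi>1$ fixed. We obtain $b_1(\alpha)\to\zeta(\xi)$.

Next let $\xi\to\infty$. While $U_\xi\ge2$, we have
$$U_\xi+\epsilon=(\xi+\epsilon)(1+\omega r^2)^{-(n-2)/2},\qquad \omega=\frac{C(\xi+\epsilon)^{4/(n-2)}}{n(n-2)}.$$
At the point $r_0$ where $U_\xi$ first equals $2$, we find that $r_0\to0$ and $\omega r_0^2\to\infty$. Therefore
$$m(r_0)=2-(2+\epsilon)\frac{\omega r_0^2}{1+\omega r_0^2}\to-\epsilon.$$
So $U_\xi\to U_{-\epsilon}$, which has no zero, and $U_\xi$ has at most one zero in $[0,r_*]$. Hence $\zeta(\xi)\to\infty$.

\emph{Conclusion.} Choose $1<\xi_1<\xi_2$ with $\zeta(\xi_1)<\zeta(\xi_2)$. For small $a>0$ there are then $\alpha'<\alpha''$ with $b_1(\alpha')<b_1(\alpha'')$. Fix such an $a$. As $\alpha\to0$, the function $u/\alpha$ converges in $C^1_{\rm loc}$ to an increasing harmonic function, because $f'(0)=0$. So $b_1(\alpha)\to\infty$. The continuous function $b_1$ on $(0,\infty)$ is therefore not injective.
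\end{proof}

\begin{proof}[Proof of {\rm(iii)}]
As $a\to\infty$, the function $u(a+\cdot\,,1)$ converges to the solution of $u''+f(u)=0$ with $u(0)=0$ and $u'(0)=1$. This solution returns to $0$, so $N_0\ne\emptyset$ for large $a$. Fix such an $a$. By Proposition \ref{final}, $N_0=(\alpha_0,\infty)$.

For $\alpha\in N_0$, we integrate $W'=-|u'|g(y)$ over $(a,r_\beta)$ and use $E\le\alpha^2/2$. This gives
$$a\alpha\ge\int_0^\beta g\Bigl(\sqrt{1+2|F(s)|/\alpha^2}\Bigr)ds,$$
which fails for small $\alpha$. Hence $\alpha_0>0$, and $\alpha_0\in G_0$ by Proposition \ref{shoot}(ii). By Step seven, $b_0$ is strictly decreasing just to the right of $\alpha_0$.

As $\alpha\to\infty$, the function $u/\alpha$ converges in $C^1_{\rm loc}$ to an increasing harmonic function, because $f(s)/s\to0$. So $b_0(\alpha)\to\infty$, and $b_0$ is not injective.
\end{proof}

\section{Proof of the Corollaries}\label{S6}

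\begin{proof}[Proof of Corollary \ref{C1}]
We use the following observation, which goes back to \cite{st}. Let $Q(s)=1+sf'(s)/f(s)$, so that $\Phi'-\Phi/s=1-QF/(sf)$. For $s>\beta$ this is positive if $Q(s)\le0$. If $Q(s)>0$, then
$$sf(s)=\int_B^sQ(t)f(t)\,dt\ge Q(s)\bigl(F(s)-F(B)\bigr)\ge Q(s)F(s).$$
Thus $\Phi'\ge\Phi/s$ in both cases, and $(f_3^*)$ holds. Theorems \ref{T1} and \ref{T2} now apply.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
The function $f(s)/s^p=\lambda_0-\sum\lambda_is^{q_i-p}$ is concave in $\log s$, and it tends to $-\infty$ as $s\to0$. So on $(0,\infty)$, $f$ is positive exactly on an interval $(B,\gamma)$, possibly empty, with $B>0$ and $\gamma\le\infty$. On this interval $\log f$ is concave in $\log s$; that is, $sf'/f$ is nonincreasing.

Let $u$ be a nontrivial solution with $b=\infty$, and let $M=\max|u|$. Then $F(M)>0$, by the energy argument of Proposition \ref{shoot}(i). Also $f(M)>0$, since $f(M)\ge0$ and $u$ is not constant. Hence $F$ has a zero $\beta\in(B,\gamma)$, and $M<\gamma$. The preceding proof gives $(f_3^*)$ on $(\beta,\gamma)$, so (i) follows from Theorem \ref{T2}.

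If all $q_i<p$, then $\gamma=\infty$ and $F(\infty)=\infty$. For $p\ge1$, the function $f(s)/s=s^{p-1}\,(f(s)/s^p)$ is increasing on $(B,\infty)$, and Theorem \ref{T1} gives (ii). For $p<1$, Theorem \ref{T3}(iii) gives (iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{C3}]
Conditions $(f_1)$, $(f_2)$ and $(f_4)$ hold with $B=0$. We have
$$Ff'=\frac p{p+1}s^{2p}+\Bigl(\frac q{p+1}+\frac p{q+1}\Bigr)s^{p+q}+\frac q{q+1}s^{2q}.$$
The middle coefficient is at most $2p/(p+1)$ exactly when $(p-q)^2\le p-q$. This holds because $p\le2\le q+1$. Hence $Ff'\le\frac p{p+1}f^2$, and so $\Phi'\ge1/(p+1)\ge\sigma_1$. Theorem \ref{T1}(ii) applies.
\end{proof}

\end{document}
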